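\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathbf i}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Jack polynomials and quiver moduli]
{Positive Expansions between Jack Polynomials and Moduli of Quiver
Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack polynomials, positivity, Wallach set, quiver moduli}
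\subjclass{Primary 05E05, 16G20; Secondary 33C52}
\maketitle

\section{Introduction}

For each positive real number $\alpha$, the Jack polynomials
$P^{(\alpha)}_\lambda$ are a basis of the ring of symmetric functions.
As $\alpha$ runs through $0,1,2,\infty$, this basis becomes that of
elementary, Schur, zonal and monomial symmetric functions. We study
the transition between two members of the family,
\begin{equation}\label{eq:def}
  P^{(\alpha)}_\mu=\sum_\lambda C_{\mu\lambda}(\alpha,\beta)\,
  P^{(\beta)}_\lambda .
\end{equation}
For $(\alpha,\beta)=(1,\infty)$ the coefficients are the Kostka
numbers. In general they have both signs. Anshelevich and Huang
\cite{AH} conjectured that they are all nonnegative exactly when
$\beta/\alpha$ is a positive integer, and observed that this condition
is necessary. The case $\beta=1$ is the limit $q\to1$ of Haglund's
conjecture, which says that the Schur coefficients of the normalized
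Macdonald polynomial $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ lie in
$\Z_{\ge0}[q]$ (see \cite{Yoo,AHW}).

Earlier results restrict either the shapes or the parameters. In two
variables \eqref{eq:def} is the classical connection formula for
Gegenbauer polynomials. When one of the parameters is $1$, hooks and
some other special shapes are treated in \cite{Yoo,AHW,Bh,AH}. For
arbitrary shapes, positivity is proved in \cite{AH} for
$(\alpha,\beta)=(1,2)$ and $(1/2,1)$ by means of Gelfand pairs; see
\cite{He} for a finite field analogue.

In this paper we solve the positivity problem in any number $N\ge2$ of
variables when $\alpha$ is large. The answer is the Wallach (or
Gindikin) set
\[
  \cW_N=\{1,2,\dots,N-1\}\cup[N-1,\infty),
\]
which appears for hooks in \cite{AH}. We show that there is a constant
$A_N$, depending only on $N$, with the following properties.
\begin{enumerate}
\item[(a)] Let $\alpha\ge A_N$. Then $C_{\mu\lambda}(\alpha,\beta)\ge0$
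for all $\lambda,\mu$ with at most $N$ parts if and only if
$\beta/\alpha\in\cW_N$ (Theorem~\ref{thm:main}).
\item[(b)] Let $k$ be a positive integer, and put
$\lambda^{[c]}=(\lambda_c,\lambda_{c+k},\lambda_{c+2k},\dots)$. If
$s_\mu$ does not occur in $s_{\lambda^{[1]}}\cdots s_{\lambda^{[k]}}$,
then $C_{\mu\lambda}(\alpha,k\alpha)=0$ for \emph{every} $\alpha>0$.
If it occurs, and $\lambda,\mu$ have at most $N$ parts, then
$C_{\mu\lambda}(\alpha,k\alpha)>0$ for $\alpha\ge A_N$
(Theorem~\ref{thm:support}).
\end{enumerate}
Thus the conjecture holds in $N$ variables for $\alpha\ge A_N$,
simultaneously for all degrees and all integer ratios. It also follows
that in each degree the possible exceptions $(\alpha,\beta)$ are
confined to a compact subset of $(0,\infty)^2$
(Corollary~\ref{cor:compact}), and we obtain positive Sonine formulas
for Bessel functions of type $A$ with small multiplicities
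(Corollary~\ref{cor:bessel}). We do not prove the conjecture for all
$\alpha$. In particular Haglund's case $\beta=1$ remains open; there
our results give the vanishing statement in (b), and positivity when
$k$ is large compared with the degree.

Here is an outline of the proof. The coefficient $C_{\mu\lambda}$ is,
up to a positive factor, an integral over a compact torus, and the
integrand is encoded by a quiver (Proposition~\ref{prop:integral}). We
deform the torus into a combination of real chambers
(Theorem~\ref{thm:contour}). The integral over each chamber is
positive. Its multiplicity is essentially a Laurent polynomial in
$q=e^{2\pi\ii/\beta}$ and $t=e^{2\pi\ii/\alpha}$, where
$\ii=\sqrt{-1}$, and only finitely many such polynomials occur for a
given $N$. When $q$ is replaced by a prime power and $t=q^k$, the
polynomial counts stable representations with a flag, defined partly
over $\F_q$ and partly over $\F_{q^k}$ (Proposition~\ref{prop:count}).
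These are points on a twisted form of a smooth projective variety with
an action of $\Z/k$. The leading term of the polynomial at $q=1$ is a
sum of nonnegative Euler numbers, and the Lefschetz fixed point
formula shows that it cannot vanish unless the whole polynomial does
(Theorem~\ref{thm:fixed}). This fixes the sign of every multiplicity
for large $\alpha$.

Several ingredients are well known. The torus integral for a single
Jack polynomial is that of \cite{AMOS}. Replacing closed contours by
real chambers with trigonometric coefficients goes back to \cite{DF};
we organize it by the formulas of Brion and Lawrence \cite{Br,La}. The
point count uses Reineke's resolution of the Harder--Narasimhan
recursion \cite{Re} and the framing of \cite{ER}. Sums over graphs and
trees for quiver moduli appear in \cite{MPS,RSW}, and the passage
between field extensions and quiver automorphisms is standard
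\cite{Hu}.

\section{Preliminaries}

We collect the facts on Jack polynomials and on quivers which will be
needed.

\subsection{Jack Polynomials}\label{subsec:jack}
The reference is \cite[VI.4, VI.5, VI.10]{Mac}. We write $l(\lambda)$
for the length of a partition, $\lambda'$ for its conjugate and $\le$
for the dominance order. The coefficient of $m_\lambda$ in
$P^{(\alpha)}_\mu$ is a rational function of $\alpha$ without poles on
$[0,\infty]$. It is $1$ for $\lambda=\mu$, it is zero unless
$\lambda\le\mu$, and it is positive if $\lambda\le\mu$ and
$0\le\alpha<\infty$. Also $P^{(\infty)}_\mu=m_\mu$. Hence
$C_{\mu\lambda}$ is a rational function, continuous on $[0,\infty]^2$,
which vanishes unless $\lambda\le\mu$. Since
$\sum_\lambda P^{(\alpha)}_\lambda(x)P^{(1/\alpha)}_{\lambda'}(y)
=\prod(1+x_iy_j)$ does not depend on $\alpha$, we have
\begin{equation}\label{eq:dual}
  C_{\mu\lambda}(\alpha,\beta)=C_{\lambda'\mu'}(1/\beta,1/\alpha).
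\end{equation}

Let $\theta>0$, $P_\nu=P_\nu^{(1/\theta)}$ and $z=(z_1,\dots,z_m)$.
Integrals with respect to $dz$ are over the unit torus with its Haar
probability measure. The polynomial $P_\nu(z)$ is zero if $l(\nu)>m$,
and the remaining ones are orthogonal with respect to the weight
\[
  \Delta_\theta(z)=\prod_{i\ne j}(1-z_i/z_j)^\theta .
\]
For $l(\nu)\le m$ we have
\begin{equation}\label{eq:shift}
  P_{\nu+(1^m)}(z)=z_1\cdots z_m\,P_\nu(z).
\end{equation}
The Cauchy identity reads
$\prod(1-x_iy_j)^{-\theta}=\sum_\nu b_\nu P_\nu(x)P_\nu(y)$ with
$b_\nu>0$. Together with the orthogonality it gives, for $l(\nu)\le m$,
$0<\rho<1$ and any number of variables $|x_i|\le1$,
\begin{equation}\label{eq:reproduce}
  \int\prod_{i,j}(1-\rho x_i/z_j)^{-\theta}\,P_\nu(z)\,
  \Delta_\theta(z)\,dz=c\,\rho^{|\nu|}P_\nu(x),
\end{equation}
where $c>0$ is independent of $\rho$ and $x$.

\subsection{Representations of Quivers}\label{subsec:quiver}
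Consider a finite quiver without oriented cycles, and a dimension
vector $d$ with $d_0=1$ at a distinguished vertex $0$. Let $\eta$ be a
rational linear form such that
\begin{equation}\label{eq:generic}
  \eta(d)=0,\qquad \eta(e)\ne0\quad\text{for all dimension vectors }
  0<e<d.
\end{equation}
A representation of dimension $d$ is \emph{stable} if it has no
subrepresentation $U$ with $\eta(U)>0$. Geometric stability defines an
open subscheme of the affine space of representations over $\Z$. Over
$\C$ or $\F_p$, this open set is a principal bundle for
$G=\prod_{i\ne0}\GL_{d_i}$ over a smooth projective variety
\cite{King,Re}.

Suppose that a position in a totally ordered set is assigned to each
basis vector, so that vectors at the same vertex or at adjacent
vertices have different positions. Call a representation
\emph{triangular} if its matrix entry from $u$ to $v$ vanishes unless
$u\prec v$. Equivalently, it preserves the filtration by the spans of
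final segments. Let $B\subset G$ be the Borel subgroup fixing this
filtration, and $\Rep^{\rm st}_\prec$ the set of stable triangular
representations. Then
\begin{equation}\label{eq:X}
  X=\Rep^{\rm st}_\prec/B
\end{equation}
parametrizes stable representations with a filtration of the given
type by subrepresentations. It is closed in a flag bundle over the
moduli space, hence projective. Since $\Rep^{\rm st}_\prec$ is open in
a vector space and is a principal $B$-bundle over $X$, the variety $X$
is smooth, and it is connected and unirational if nonempty.

The subrepresentations of a representation form a lattice on which
\begin{equation}\label{eq:modular}
  \eta(U\vee U')+\eta(U\wedge U')=\eta(U)+\eta(U').
\end{equation}
In particular those with maximal $\eta$ are closed under sums, so
there is a unique largest one among them. We also need the following
form of Reineke's inversion formula \cite{Re}.

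\begin{Lemma}\label{lem:chain}
Let $\eta$ be a function on a finite lattice satisfying
\eqref{eq:modular}. The sum of $(-1)^r$ over all chains
$U_1>\dots>U_r$ $(r\ge0)$ of elements with $\eta>0$ is $1$ if there is
no such element, and $0$ otherwise.
\end{Lemma}

\begin{proof}
Suppose that the poset $\{\eta>0\}$ is nonempty, and let $U_0$
maximize $\eta$. By \eqref{eq:modular},
$\eta(U\wedge U_0)\ge\eta(U)$. Thus $U\mapsto U\wedge U_0$ is an order
preserving self-map of this poset with $U\ge U\wedge U_0\le U_0$. The
order complex is therefore contractible, and its reduced Euler number
is zero.
\end{proof}

\section{Torus Integrals Attached to Quivers}\label{sec:torus}

In this section we express $C_{\mu\lambda}(\alpha,\beta)$ as an
integral. From now on
\[
  \Theta=1/\alpha,\qquad\theta=1/\beta .
\]

A \emph{marked quiver} $Q$ is a finite quiver without oriented cycles
with the following data. There is a vertex $0$, and every other vertex
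is called either \emph{light} or \emph{heavy}. Each vertex $i$ carries
a finite set $V_i$, possibly empty, and an integer $\zeta_i$, with
$V_0=\{0\}$ and $\zeta_0=0$. Put $V=\bigsqcup V_i$ and
$\#V=n+1\ge2$. We write $\zeta_u=\zeta_i$ for $u\in V_i$ and
$\zeta(S)=\sum_{u\in S}\zeta_u$, and require $\zeta(V)=0$. Finally,
there are exactly $n^2$ arrows from $0$ to each other vertex, and at
most one arrow between any two nonzero vertices.

An arrow is called light if both of its ends are light, and heavy
otherwise. Give the weight $\theta$ to light vertices and arrows, and
the weight $\Theta$ to heavy ones. For distinct $u\in V_i$, $v\in V_j$
let
\[
  a_{uv}=\begin{cases}
  -(\text{weight of }i)&\text{if }i=j,\\
  \text{total weight of the arrows }i\to j&\text{if }i\ne j.
  \end{cases}
\]
Using principal branches, we define
\begin{equation}\label{eq:I}
  \cI_Q=\int\prod_{u\in V}x_u^{-\zeta_u}
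  \prod_{u\ne v}(1-x_u/x_v)^{-a_{uv}}\,dx .
\end{equation}
Whenever this integral is used we assume
\begin{equation}\label{eq:small}
  0<\theta\le\Theta<1/(2n^3).
\end{equation}
Then
\begin{equation}\label{eq:bounds}
  A:=\sum_{u\ne v}|a_{uv}|<1,\qquad
  A':=\sum_{u\ne v;\ u,v\ne0}|a_{uv}|<n^2\Theta .
\end{equation}
The integrand is bounded by a constant times
$\sum_{u\ne v}|1-x_u/x_v|^{-A}$, so \eqref{eq:I} converges absolutely.

For $0<\rho<1$ let $\cI^\rho_Q$ be the same integral with $x_u/x_v$
replaced by $\rho x_u/x_v$ whenever $u,v$ belong to different
vertices. It is defined for all $\theta,\Theta>0$. Integration over
$x_0$ simply deletes the factors containing $x_0$, because their
product is a power series in $x_0$ with constant term $1$. Under
\eqref{eq:small} we have $\cI_Q^\rho\to\cI_Q$ as $\rho\to1$, by
dominated convergence and the inequality $|1-z|\le2|1-\rho z|$ for
$|z|=1$.

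Let $\lambda,\mu$ be partitions of the same positive integer. Let
$l_1>\dots>l_s$ be the distinct column lengths of $\lambda$, with
multiplicities $b_1,\dots,b_s$, and let $m_1>\dots>m_r$ be those of
$\mu$, with multiplicities $c_1,\dots,c_r$. We define $Q(\lambda,\mu)$
by adding the vertex $0$ and its arrows to
\[
  \mathsf x_s\to\dots\to\mathsf x_1\to\mathsf z_1\to\dots\to
  \mathsf z_r .
\]
The vertex $\mathsf x_j$ is light, carries $l_j$ elements and has
$\zeta=b_j$. The vertex $\mathsf z_j$ is heavy, carries $m_j$ elements
and has $\zeta=-c_j$. If $l(\lambda),l(\mu)\le N$, then $n\le N(N+1)$.

\begin{Proposition}\label{prop:integral}
The integral $\cI_{Q(\lambda,\mu)}$ is a positive multiple of
$C_{\mu\lambda}(\alpha,\beta)$.
\end{Proposition}

\begin{proof}
Let $x$ denote the $l_1=l(\lambda)$ variables at $\mathsf x_1$. In
$\cI^\rho_Q$ we integrate out $x_0$, and then the variables at
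$\mathsf z_r,\dots,\mathsf z_1$ in this order. At the vertex
$\mathsf z_j$, formula \eqref{eq:shift} adds $c_j$ columns of length
$m_j$, and \eqref{eq:reproduce} transfers the resulting Jack
polynomial to the next group of variables. We arrive at
$P^{(\alpha)}_\mu(x)$. The vertices $\mathsf x_s,\dots,\mathsf x_2$
are treated in the same way after inverting the variables. Hence
$\cI^\rho_Q$ is a positive constant times a power of $\rho$ times
\[
  \int P^{(\alpha)}_\mu(x)\,P^{(\beta)}_\lambda(x^{-1})\,
  \Delta_\theta(x)\,dx .
\]
Now use \eqref{eq:def} and the orthogonality, and let $\rho\to1$.
\end{proof}

\section{Deformation of the Contour}\label{sec:contour}

Our aim in this section is to write $\cI_Q$, for any marked quiver, as
a combination of positive integrals.

Choose a rational number $0<\epsilon<1/n$, and put $\eta_0=n\epsilon$
and $\eta_i=\zeta_i-\epsilon$ for $i\ne0$. Then \eqref{eq:generic}
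holds for $d_i=\#V_i$. We call $S\subset V$ \emph{positive} if
$\eta(S)>0$. This means that
\begin{equation}\label{eq:positive}
  \zeta(S)\ge1,\qquad\text{or}\qquad
  \zeta(S)=0\text{ and }0\in S\ne V,
\end{equation}
so it does not depend on $\epsilon$. If $S\ne\emptyset,V$, exactly one
of $S$ and $V\setminus S$ is positive.

Let $\prec$ be a total order on $V$. By a \emph{graph} we mean a set
$\Gamma$ of edges $(u,v)$ with $u\prec v$. A subset of $V$ is
\emph{closed} if no edge leaves it, and $\Gamma$ is \emph{stable} if
no closed subset is positive. Define
\begin{equation}\label{eq:R}
  R_\prec(y)=\sum_{\Gamma\text{ stable}}\ \prod_{(u,v)\in\Gamma}
  (y_{uv}-1).
\end{equation}

For an enumeration $\sigma=(\sigma_0,\dots,\sigma_n)$ of $V$, put
$S_j=\{\sigma_0,\dots,\sigma_{j-1}\}$ for $1\le j\le n$, and let
$D(\sigma)$ be the set of $j$ such that $S_j$ is not positive. We say
that $\sigma$ is \emph{adapted} to $\prec$ if
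$D(\sigma)=\{j\mid\sigma_{j-1}\succ\sigma_j\}$.

\begin{Lemma}\label{lem:R}
We have
\begin{align}
  R_\prec(y)&=\sum_{(B_1,\dots,B_r)}(-1)^{r-1}
   \prod_{u\prec v,\ b(u)\le b(v)}y_{uv}\label{eq:R1}\\
  &=\sum_{\sigma\text{ adapted}}(-1)^{\#D(\sigma)}
   \prod_{u\prec v,\ u\text{ precedes }v\text{ in }\sigma}y_{uv}.
   \label{eq:R2}
\end{align}
The first sum is over ordered set partitions of $V$ such that
$B_j\cup\dots\cup B_r$ is positive for $1<j\le r$, and $b(u)$ is the
index of the block containing $u$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to the lattice of closed subsets of each
graph. The sets $B_j\cup\dots\cup B_r$ are all closed if and only if
every edge satisfies $b(u)\le b(v)$. Summing over the graphs first
gives \eqref{eq:R1}.

List each block in increasing order and concatenate the lists to an
enumeration $\sigma$. The monomial in \eqref{eq:R1} is then the one
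attached to $\sigma$ in \eqref{eq:R2}. The ordered partitions
producing $\sigma$ correspond to the sets $J$ of cuts with
$\{j\mid\sigma_{j-1}\succ\sigma_j\}\subset J\subset D(\sigma)$. The
sum of $(-1)^{\#J}$ over these sets vanishes unless $\sigma$ is
adapted.
\end{proof}

Let $\mathfrak h=\R^V/\R(1,\dots,1)$, with the Lebesgue measure in the
coordinates $h_u-h_0$. Let $\mathfrak h_\prec$ be the chamber where
$h_u>h_v$ for all $u\prec v$. Put
\begin{align*}
  I_\prec&=\int_{\mathfrak h_\prec}e^{-\zeta\cdot h}
   \prod_{u\ne v}\bigl|1-e^{h_u-h_v}\bigr|^{-a_{uv}}\,dh,\\
  \Phi_\prec(\theta,\Theta)&=(2\pi\ii)^{-n}
   \exp\Bigl(-\pi\ii\sum_{u\prec v}a_{uv}\Bigr)\,
   R_\prec\bigl(e^{2\pi\ii a_{uv}}\bigr).
\end{align*}

\begin{Theorem}\label{thm:contour}
Assume \eqref{eq:small}. If the polynomial $R_\prec$ is nonzero, then
$0<I_\prec<\infty$. Summing over these orders, we have
\[
  \cI_Q=\sum_\prec\Phi_\prec(\theta,\Theta)\,I_\prec .
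\]
\end{Theorem}

\begin{proof}
On $\mathfrak h\otimes\C$ consider
\[
  G(w)=e^{-\zeta\cdot w}\prod_{u\ne v}(1-e^{w_u-w_v})^{-a_{uv}} .
\]
It is periodic under $2\pi\ii\Z^V$, and holomorphic wherever no
$\operatorname{Im}(w_u-w_v)$ lies in $2\pi\Z$.

We begin with a decay estimate. Let $1_S\in\mathfrak h$ be the
indicator vector of $S$, so that $1_{V\setminus S}=-1_S$. Put
\[
  \psi(h)=\zeta\cdot h+\sum_{u\ne v}a_{uv}\max(h_u-h_v,0).
\]
Let $h=\sum t_S1_S$, where $t_S\ge0$ and $S$ runs over the positive
sets. Split $h=h'+h''$ according to the two cases of
\eqref{eq:positive}, and let $t'$, $t''$ be the corresponding sums of
the $t_S$. Then $\zeta\cdot h\ge t'$, $|h'_u-h'_v|\le t'$,
$|h''_u-h''_v|\le t''$ and $\sum_u(h''_0-h''_u)\ge t''$. As
$a_{0u}=n^2\Theta$ and $a_{u0}=0$, we get
\begin{equation}\label{eq:decay}
  \psi(h)\ge(1-A)\,t'+(n^2\Theta-A')\,t''\ge c\sum t_S
\end{equation}
for some $c>0$, by \eqref{eq:bounds}.

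Write $x_u=e^{\ii\phi_u}$. By homogeneity we may set $\phi_0=0$, and
then $(2\pi)^n\cI_Q$ is the sum of the integrals of $G(\ii\phi)$ over
the $n!$ simplices $2\pi>\phi_{u_1}>\dots>\phi_{u_n}>0$. Their
vertices are periods, and the pairs consisting of a simplex and one of
its vertices correspond bijectively to the enumerations $\sigma$ of
$V$. The tangent cone at the vertex is
$\phi_{\sigma_0}>\dots>\phi_{\sigma_n}$, and its edges are spanned by
the lattice basis $1_{S_1},\dots,1_{S_n}$.

Fix one simplex, and shrink it towards its barycenter to a closed
simplex $T$. Each edge $e$ of $T$ is parallel to a unique vector
$g_e=1_S$ with $S$ positive. Let $\partial_e$ be the derivative along
$g_e$. For a vertex $p$ of $T$ let $\sigma(p)$ be the associated
enumeration. Every function $F$ which is smooth near $T$ satisfies
\begin{equation}\label{eq:brion}
  \int_T\prod_e(-\partial_e)F\,d\phi
  =\sum_p(-1)^{\#D(\sigma(p))}
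   \Bigl(\prod_{e\not\ni p}(-\partial_e)F\Bigr)(p).
\end{equation}
Indeed, for $F=e^{\xi\cdot\phi}$ this is Brion's formula
$\int_Te^{\xi\cdot\phi}d\phi
=\sum_pe^{\xi\cdot p}\prod_j(-\xi\cdot1_{S_j})^{-1}$ with the
denominators cleared, and a compactly supported distribution is
determined by its values on exponentials.

For $w$ in a compact subset of the tube over the open simplex,
$|G(w+h)|$ is bounded by a constant times $e^{-\psi(h)}$. By Cauchy's
estimates the same holds for the derivatives of $G$. Hence
\eqref{eq:decay} allows us to apply \eqref{eq:brion} to
\[
  F(\phi)=\int_{t_e\ge0}G\Bigl(\ii\phi+\sum_et_eg_e\Bigr)\prod_edt_e .
\]
The operator $-\partial_e$ multiplies this by $\ii$, removes the
integration over $t_e$ and sets $t_e=0$. We obtain
\begin{equation}\label{eq:simplex}
  \int_TG(\ii\phi)\,d\phi=\ii^{-n}\sum_p(-1)^{\#D(\sigma(p))}
  \int_{K_{\sigma(p)}}G(\ii p+h)\,dh ,
\end{equation}
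where $K_{\sigma(p)}$ is the cone spanned by the $g_e$ with $e\ni p$.
Explicitly, $K_\sigma$ is given by $h_{\sigma_{j-1}}\le h_{\sigma_j}$
for $j\in D(\sigma)$ and the reverse inequality for the other $j$. So
it is the union of the closures of the chambers $\mathfrak h_\prec$ to
which $\sigma$ is adapted.

Now let $T$ grow to the whole simplex. For real $r$ and $\phi$ we have
$|1-e^r|\le|1-e^{r+\ii\phi}|\le2\max(1,e^r)$. Therefore
$|G(\ii p+h)|$ is bounded, uniformly in $p$, by a constant times
\[
  e^{-\psi(h)}\sum_{u\ne v}\bigl(1-e^{-|h_u-h_v|}\bigr)^{-A}.
\]
This is integrable over $K_\sigma$ by \eqref{eq:decay} and $A<1$, so
we may pass to the limit in \eqref{eq:simplex}. The same bound and
\eqref{eq:R2} show that $I_\prec<\infty$ when $R_\prec\ne0$.

On $\mathfrak h_\prec$ the factor of $G$ indexed by $(u,v)$ tends to
$|1-e^{h_u-h_v}|^{-a_{uv}}$ times a phase. If $u\succ v$, the phase is
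$1$. If $u\prec v$, it is $e^{\pi\ii a_{uv}}$ when $u$ precedes $v$ in
$\sigma$, and $e^{-\pi\ii a_{uv}}$ otherwise. Summing over the
simplices and using \eqref{eq:R2}, we get the formula.
\end{proof}

\section{Counting Stable Representations with Flags}\label{sec:count}

We next give an arithmetic meaning to $\Phi_\prec$. Each $a_{uv}$ is
an integer multiple of $\theta$ or of $\Theta$. Thus
$R_\prec(e^{2\pi\ii a_{uv}})$ is a Laurent polynomial in
$q=e^{2\pi\ii\theta}$ and $t=e^{2\pi\ii\Theta}$. We denote it by
$R^Q_\prec(q,t)$.

Let $q$ be a prime power and $k\ge1$. A \emph{$(q,k)$-representation}
of $Q$ consists of a matrix over $\F_q$ for each light arrow and a
matrix over $\F_{q^k}$ for each heavy arrow, of the sizes given by the
sets $V_i$. Put $q_i=q^k$ if the vertex $i$ is heavy, and $q_i=q$
otherwise. A subrepresentation is a family of $\F_{q_i}$-subspaces
$U_i\subset\F_{q_i}^{V_i}$ whose spans over $\F_{q^k}$ are mapped into
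one another by the arrows. Stability is defined by
$\eta(U)=\sum\eta_i\dim_{\F_{q_i}}U_i$, and triangularity by the order
$\prec$ on $V$.

\begin{Proposition}\label{prop:count}
The number of stable triangular $(q,k)$-representations of $Q$ is
\[
  R^Q_\prec(q,q^k)\,\prod_iq_i^{d_i(d_i-1)/2}.
\]
\end{Proposition}

\begin{proof}
Let $y_{uv}$ be the value of the monomial $e^{2\pi\ii a_{uv}}$ at
$(q,t)=(q,q^k)$. It equals $q_i^{-1}$ if $u,v\in V_i$. For $u,v$ at
different vertices it is the number of choices for the matrix entries
from $u$ to $v$.

The subrepresentations form a finite lattice satisfying
\eqref{eq:modular}. By Lemma~\ref{lem:chain}, the required number is
an alternating sum over chains of families of subspaces with $\eta>0$.
Each term is the number of triangular representations preserving the
chain. The group of invertible triangular matrices in
$\prod_i\GL_{d_i}(\F_{q_i})$ acts on the chains without changing this
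number. By the Bruhat decomposition, each orbit contains exactly one
chain of coordinate subspaces. Such a chain is spanned by the sets
$B_j\cup\dots\cup B_r$ of an ordered set partition as in
\eqref{eq:R1}. Its orbit has
\[
  \prod_i\ \prod_{\substack{u\prec v\text{ in }V_i\\ b(u)>b(v)}}q_i
  =\prod_iq_i^{d_i(d_i-1)/2}
   \prod_{\substack{u\prec v\text{ in }V_i\\ b(u)\le b(v)}}y_{uv}
\]
elements. The number of triangular representations preserving it is
the product of $y_{uv}$ over the pairs $u\prec v$ at different
vertices with $b(u)\le b(v)$. The claim now follows from
\eqref{eq:R1}.
\end{proof}

Let $\tilde Q$ be the quiver obtained from $Q$ by replacing each heavy
vertex and each heavy arrow by $k$ copies indexed by $c\in\Z/k$. The
$c$th copy of an arrow is attached to the $c$th copies of its heavy
ends. A copy of the heavy vertex $i$ has the basis $V_i$, with the same
positions as before, and the value $\eta_i/k$. We take
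$\epsilon<1/(kn)$. For a dimension vector $e$ of $\tilde Q$ strictly
between zero and the full one, $\eta(e)$ is an element of
$\frac1k\Z$ plus $\epsilon\delta$ with $0<|\delta|\le n$. So
\eqref{eq:generic} holds for $\tilde Q$.

Let $\Fr$ be the $q$th power map. A $(q,k)$-representation $E$ defines
a representation $\tilde E$ of $\tilde Q$ over $\overline\F_q$, in
which the $c$th copy of a heavy arrow carries $\Fr^c$ of the given
matrix.

\begin{Lemma}\label{lem:descent}
If $E$ is stable, then so is $\tilde E$.
\end{Lemma}

\begin{proof}
Applying $\Fr$ and shifting $c$ by one permutes the subrepresentations
of $\tilde E$ and preserves $\eta$. It therefore fixes the largest
subrepresentation $U$ with maximal $\eta$. The components of $U$ at
$0$ and at the light vertices are then defined over $\F_q$, and those
at the copies $c=0$ over $\F_{q^k}$. They form a subrepresentation of
$E$ with the same $\eta$. Hence $\eta(U)\le0$.
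\end{proof}

A stable graph is connected, since otherwise a component and its
complement would both be closed. By \eqref{eq:R}, the Taylor series of
the entire function $\Phi_\prec$ therefore has no terms of degree less
than $n$, and its part of degree $n$ is
\begin{equation}\label{eq:H}
  H^Q_\prec(\theta,\Theta)=\sum_{\Gamma\text{ stable tree}}\
  \prod_{(u,v)\in\Gamma}a_{uv}.
\end{equation}
The terms of this sum have both signs.

\begin{Proposition}\label{prop:euler}
We have $H^Q_\prec(1,1)\ge0$. The inequality is strict if and only if
$Q$ has a stable triangular representation over $\C$.
\end{Proposition}

\begin{proof}
Let $X$ be the variety \eqref{eq:X} for $Q$ over $\F_p$. By
Proposition~\ref{prop:count} and Lemma~\ref{lem:descent} with $k=1$,
\[
  \#X(\F_q)=R^Q_\prec(q,q)/(q-1)^n
\]
for every power $q$ of $p$. By \eqref{eq:R}, the right hand side is a
Laurent polynomial with value $H^Q_\prec(1,1)$ at $q=1$. As $X$ is
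smooth and projective, Deligne's theorem \cite{De} identifies the
coefficient of $q^j$ with the Betti number $b_{2j}(X)$. Hence
$H^Q_\prec(1,1)\ge0$, with equality exactly when $X$ is empty. This
holds for every $p$. Finally, an open subscheme of an affine space
over $\Z$ has a complex point if and only if its fiber over some prime
is nonempty.
\end{proof}

\section{Fixed Points of the Cyclic Symmetry}\label{sec:fixed}

In this section the case $\Theta=k\theta$ is reduced to the case
$\Theta=\theta$ for a family of other quivers. The order $\prec$ is
fixed throughout.

Let $L\subset V$ be the union of the $V_i$ over the light vertices.
For a set partition $\cP$ of $L$ we define a marked quiver $Q^\cP$
with the same set $V$. Each light vertex $i$ is replaced by light
vertices $(i,B)$, $B\in\cP$, carrying $V_i\cap B$ and $\zeta_i$. A
light arrow $i\to j$ is replaced by the arrows $(i,B)\to(j,B)$, and a
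heavy arrow with a light end by one arrow for each $B$. The only
effect on the numbers $a_{uv}$ is that those with $u,v$ in different
blocks of $\cP$ become zero. Put
\[
  \chi_\cP=H^{Q^\cP}_\prec(1,1).
\]
By Proposition~\ref{prop:euler}, $\chi_\cP\ge0$.

\begin{Lemma}\label{lem:colour}
We have
\[
  H^Q_\prec(\theta,\Theta)=\Theta^{n-\#L}\sum_\cP\chi_\cP\,
  \theta^{\#L-\#\cP}\prod_{j=0}^{\#\cP-1}(\Theta-j\theta).
\]
\end{Lemma}

\begin{proof}
Both sides are homogeneous of degree $n$, so it suffices to take
$(\theta,\Theta)=(1,k)$ with $k$ a positive integer. Suppose that a
tree in \eqref{eq:H} has $e$ edges with both ends in $L$. Its term is
$k^{n-e}$ times its term at $(1,1)$. There are $k^{\#L-e}$ maps
$L\to\Z/k$ which take equal values at the two ends of each of these
edges. Hence $H_\prec^Q(1,k)$ is $k^{n-\#L}$ times the sum of
$\chi_\cP$ over all maps $L\to\Z/k$, where $\cP$ is the partition into
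nonempty fibers. A given $\cP$ arises from $k(k-1)\cdots(k-\#\cP+1)$
maps.
\end{proof}

This gives the sign of the leading term of $\Phi_\prec$. The next
theorem controls the higher terms when the leading one vanishes.

\begin{Theorem}\label{thm:fixed}
Let $k\ge1$. If the Laurent polynomial $R^Q_\prec(q,q^k)$ is nonzero,
then $\chi_\cP>0$ for some $\cP$ with at most $k$ blocks.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:count}, there is a stable triangular
$(q,k)$-representation for some prime power $q$. By
Lemma~\ref{lem:descent}, the quiver $\tilde Q$ has a stable triangular
representation over $\overline\F_q$, and hence over $\C$. So the
complex variety $\tilde X$ attached to $\tilde Q$ by \eqref{eq:X} is
nonempty. It is smooth, projective, connected and unirational, whence
$H^j(\tilde X,\mathcal O)=0$ for $j>0$. The shift $\tau\colon
c\mapsto c+1$ is an automorphism of $\tilde Q$ preserving $\eta$ and
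the positions, so it acts on $\tilde X$. Its holomorphic Lefschetz
number is $1$. By the formula of Atiyah and Bott \cite{AB} it has a
fixed point.

Let $E$ be a stable triangular representation over this point. There
are isomorphisms $\varphi\colon E_i\to E_{\tau(i)}$, equal to the
identity on $E_0$, which respect the filtration and intertwine each
arrow with its shift. Then $\varphi^k$ is an automorphism of the
stable representation $E$, so $\varphi^k=1$. At each light vertex
choose a basis which is compatible with the filtration and consists of
eigenvectors of $\varphi$. The eigenvalues define a partition $\cP$ of
$L$ into at most $k$ blocks, and the light arrows preserve the
eigenspaces.

Keep $E_0$, the eigenspaces at the light vertices, the light arrows,
and the copies $c=0$ of the heavy vertices and arrows. This is a
triangular representation $\bar E$ of $Q^\cP$. Given a
subrepresentation $\bar U$ of $\bar E$, place $\varphi^c(\bar U_i)$ at
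the $c$th copy of each heavy vertex $i$. The components of $\bar U$ at
$0$ and at the light vertices are $\varphi$-invariant, so we obtain a
subrepresentation of $E$. It has the same $\eta$ as $\bar U$.
Therefore $\bar E$ is stable, and $\chi_\cP>0$ by
Proposition~\ref{prop:euler}.
\end{proof}

\begin{Corollary}\label{cor:factor}
If all $\chi_\cP$ vanish, then $\Phi_\prec=0$. Otherwise let $m_-$ and
$m_+$ be the smallest and the largest value of $\#\cP$ with
$\chi_\cP>0$. Then
\begin{equation}\label{eq:factor}
  \Phi_\prec(\theta,\Theta)=\theta^{\#L-m_+}
  \prod_{j=1}^{m_--1}(\Theta-j\theta)\cdot\Psi(\theta,\Theta)
\end{equation}
for an entire function $\Psi$.
\end{Corollary}

\begin{proof}
A Laurent polynomial in $q,t$ which vanishes for $t=q^k$ for all $k$
is zero. So Theorem~\ref{thm:fixed} gives the first statement. It also
shows that $\Phi_\prec$ vanishes on the complex lines $\Theta=j\theta$
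for $1\le j<m_-$.

It remains to find the order of vanishing along $\theta=0$. Let
$\dot R_\cP$ be the part of $R^Q_\prec$ coming from those graphs in
\eqref{eq:R} whose restriction to $L$ has the blocks of $\cP$ as its
connected components. Such a graph has at least $\#L-\#\cP$ edges in
$L$, so $\dot R_\cP$ is divisible by $(q-1)^{\#L-\#\cP}$. Moreover
$R^{Q^\cP}_\prec$ is the sum of $\dot R_{\cP'}$ over the refinements
$\cP'$ of $\cP$. If $\#\cP>m_+$, then $\chi_{\cP'}=0$ for all of them,
and the first statement applied to $Q^\cP$ gives $R^{Q^\cP}_\prec=0$.
By M\"obius inversion, $\dot R_\cP=0$ whenever $\#\cP>m_+$. Hence
$\theta^{\#L-m_+}$ divides $\Phi_\prec$.
\end{proof}

\section{Positivity}\label{sec:positivity}

We return to $Q=Q(\lambda,\mu)$, where $l(\lambda),l(\mu)\le N$ and
$N\ge2$. The endpoint $N-1$ of the continuous part of $\cW_N$ comes
from the following bound.

\begin{Lemma}\label{lem:blocks}
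If $\chi_\cP>0$, then $\#\cP\le l(\lambda)$.
\end{Lemma}

\begin{proof}
Suppose that a block $B$ contains none of the $l(\lambda)$ elements at
$\mathsf x_1$. Then $a_{uv}=0$ in $Q^\cP$ for all $u\in B$,
$v\notin B$. So $B$ is closed in every tree which contributes to
$\chi_\cP$. Since $\zeta(B)>0$, no such tree is stable.
\end{proof}

\begin{Proposition}\label{prop:sign}
There is a constant $A_N$ with the following property. Let
$\alpha\ge A_N$ and $\kappa=\beta/\alpha\in\cW_N$. For all
$\lambda,\mu$ as above, \eqref{eq:small} holds, and for every order
$\prec$ we have
\[
  \operatorname{Re}\Phi_\prec(\theta,\Theta)>0\quad
  \text{if $\chi_\cP>0$ for some $\cP$ with $\#\cP<\kappa+1$},
\]
and $\Phi_\prec(\theta,\Theta)=0$ otherwise.
\end{Proposition}

\begin{proof}
The function $\Phi_\prec$ and the numbers $\chi_\cP$ depend only on
the ordered set $V$, its distribution over the vertices, and the
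collection of positive subsets. As $n\le N(N+1)$, there are only
finitely many possibilities. So it is enough to find a constant for
each of them.

By Corollary~\ref{cor:factor} we may assume that some $\chi_\cP$ is
positive. Lemma~\ref{lem:blocks} gives $m_+\le N$. Note that
$\Theta=\kappa\theta$. If $\kappa\le m_--1$, then $\kappa\in\cW_N$ is
an integer, and $\Phi_\prec(\theta,\Theta)=0$ by \eqref{eq:factor}.

Suppose $\kappa>m_--1$. Then the factors in front of $\Psi$ in
\eqref{eq:factor} are positive, and $\xi=1/\kappa$ belongs to the
compact set
\[
  \Xi=\Bigl[0,\frac1{N-1}\Bigr]\cup
  \Bigl\{\frac1k\Bigm|k\in\Z,\ m_-\le k\le N-1\Bigr\}.
\]
Let $\chi_m$ be the sum of the $\chi_\cP$ with $\#\cP=m$. By
Lemma~\ref{lem:colour}, the lowest homogeneous part $\Psi_0$ of $\Psi$
satisfies
\[
  \Psi_0(\xi,1)=\sum_{m=m_-}^{m_+}\chi_m\,\xi^{m_+-m}
  \prod_{j=m_-}^{m-1}(1-j\xi).
\]
Every term is nonnegative on $\Xi$. On the interval this holds because
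$j\le N-1$. At $\xi=1/k$ the terms with $m\le k$ have no negative
factor, and those with $m>k$ vanish. Moreover the term $m=m_-$ is
positive for $\xi>0$, and the term $m=m_+$ is positive for $\xi=0$.
Thus $\Psi_0(\xi,1)$ has a positive minimum on $\Xi$. Since
\[
  \Psi(\xi\Theta,\Theta)=\Theta^{\deg\Psi_0}
  \bigl(\Psi_0(\xi,1)+O(\Theta)\bigr)
\]
uniformly for $\xi\in[0,1]$, the real part of $\Psi(\xi\Theta,\Theta)$
is positive for all $\xi\in\Xi$ once $\Theta$ is small enough.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $N\ge2$, $\alpha\ge A_N$ and $\beta>0$. The following are
equivalent.
\begin{enumerate}
\item Every Jack polynomial $P^{(\alpha)}_\mu(x_1,\dots,x_N)$ is a
nonnegative linear combination of the
$P^{(\beta)}_\lambda(x_1,\dots,x_N)$.
\item $\beta/\alpha\in\{1,2,\dots,N-1\}\cup[N-1,\infty)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:support}
Let $k$ be a positive integer, and let $\lambda,\mu$ be partitions of
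the same positive integer with at most $N$ parts. Put
$\lambda^{[c]}=(\lambda_c,\lambda_{c+k},\dots)$.
\begin{enumerate}
\item If $s_\mu$ does not occur in
$s_{\lambda^{[1]}}\cdots s_{\lambda^{[k]}}$, then
$C_{\mu\lambda}(\alpha,k\alpha)=0$ for all $\alpha>0$.
\item If it occurs, then $C_{\mu\lambda}(\alpha,k\alpha)>0$ for all
$\alpha\ge A_N$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:compact}
For each degree $d$, the pairs $(\alpha,\beta)$ such that
$\beta/\alpha$ is a positive integer and
$C_{\mu\lambda}(\alpha,\beta)<0$ for some partitions $\lambda,\mu$ of
$d$ are contained in a compact subset of $(0,\infty)^2$. In
particular, for all but finitely many positive integers $k$ we have
$C_{\mu\lambda}(\alpha,k\alpha)\ge0$ in degree $d$ for every
$\alpha>0$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2). By Proposition~\ref{prop:integral} and
Theorem~\ref{thm:contour}, the real number
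$C_{\mu\lambda}(\alpha,\beta)$ is a positive multiple of
\begin{equation}\label{eq:final}
  \sum_\prec\operatorname{Re}\Phi_\prec(\theta,\Theta)\,I_\prec .
\end{equation}
Each term is nonnegative by Proposition~\ref{prop:sign}.

For the converse, put $\kappa=\beta/\alpha$ and specialize every power
sum $p_r(y)$ to $\kappa$ in the Cauchy identity for the parameter
$\beta$, as in \cite{AH}. The product becomes
$\prod(1-x_i)^{-1/\alpha}$, whose part of degree $m$ is a positive
multiple of $P^{(\alpha)}_{(m)}$. As $P_{(1^m)}^{(\beta)}=e_m$, the
coefficient $C_{(m),(1^m)}(\alpha,\beta)$ is a positive multiple of
$\binom\kappa m$. If $\kappa\notin\cW_N$, this is negative for
$m=\lfloor\kappa\rfloor+2\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $\alpha\ge A_N$. By \eqref{eq:final} and
Proposition~\ref{prop:sign}, the coefficient
$C_{\mu\lambda}(\alpha,k\alpha)$ is positive if $\chi_\cP>0$ for some
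order $\prec$ and some $\cP$ with at most $k$ blocks. Otherwise it is
zero, and then it vanishes for all $\alpha$ because it is a rational
function. It remains to translate the condition.

Fix $\cP$, and let $Q^\cP_\circ$ be $Q^\cP$ with the vertex $0$
removed. Call a complex representation of $Q^\cP_\circ$ semistable if
$\zeta\le0$ on all of its subrepresentations. A stable representation
of $Q^\cP$ restricts to a semistable one. Conversely, a semistable
representation extends to a stable one if we choose the $n^2$ arrows
from $0$ to each vertex so that their images span. It is triangular
for any order compatible with the directions of the arrows. By
Proposition~\ref{prop:euler}, $\chi_\cP>0$ for some $\prec$ if and
only if $Q^\cP_\circ$ has a semistable representation.

Let $l_{j,B}$ be the dimension at the vertex $(\mathsf x_j,B)$. If
$l_{j+1,B}>l_{j,B}$, the kernel of the arrow between these vertices
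violates semistability. So we may assume that
$l_{1,B}\ge\dots\ge l_{s,B}$ for all $B$. Let $\lambda^B$ be the
partition with $b_j$ columns of length $l_{j,B}$ for each $j$. The
parts of the various $\lambda^B$ together are the parts of $\lambda$,
and every distribution of the parts of $\lambda$ into groups arises in
this way.

By King's criterion \cite{King} and the saturation theorem of Derksen
and Weyman \cite{DW}, a semistable representation exists if and only
if $\prod_i\det_i^{\zeta_i}$ occurs in the ring of polynomial
functions on the space of representations. By Weyl's integration
formula this means that $\cI^\rho_{Q^\cP}\ne0$ at $\theta=\Theta=1$.
The computation in the proof of Proposition~\ref{prop:integral} shows
that this integral is a positive multiple of the coefficient of
$s_\mu$ in $\prod_Bs_{\lambda^B}$.

Our condition thus says that $s_\mu$ occurs in $\prod_Bs_{\lambda^B}$
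for some distribution of the parts of $\lambda$ into at most $k$
groups. By a theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}, the
difference $\prod_{c=1}^ks_{\lambda^{[c]}}-\prod_Bs_{\lambda^B}$ is
Schur nonnegative for every such distribution. This completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
We may assume $d\ge2$. By Theorem~\ref{thm:main} with $N=d$ and by
\eqref{eq:dual}, an exceptional pair satisfies $\alpha\le A_d$ and
$\beta\ge1/A_d$. So it suffices to bound $\beta/\alpha$. If this ratio
were unbounded, exceptional pairs for some fixed $\lambda\le\mu$ would
accumulate at a point $(\alpha,\infty)$ with $\alpha<\infty$, or at a
point $(0,\beta)$ with $\beta>0$. But $C_{\mu\lambda}(\alpha,\infty)$
is the coefficient of $m_\lambda$ in $P^{(\alpha)}_\mu$, and
$C_{\mu\lambda}(0,\beta)=C_{\lambda'\mu'}(1/\beta,\infty)$. Both are
positive by \S\ref{subsec:jack}. This contradicts the continuity of
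$C_{\mu\lambda}$.
\end{proof}

Because $A_N$ does not depend on the degree, Theorem~\ref{thm:main}
survives a scaling limit. By the binomial formula of Okounkov and
Olshanski \cite{OO}, the part of degree $m$ in $x=(x_1,\dots,x_N)$ of
\[
  \hat P^{(\alpha)}_\lambda(x)=
  P^{(\alpha)}_\lambda(1+x_1,\dots,1+x_N)\big/
  P^{(\alpha)}_\lambda(1,\dots,1)
\]
is a polynomial in $\lambda$ of degree $m$. The sum over $m$ of the
top homogeneous parts of these polynomials is the Bessel function
$\mathcal B^{(\alpha)}(\lambda,x)$ of type $A_{N-1}$ with multiplicity
$1/\alpha$. It is entire in both arguments. Positive Sonine formulas
for such functions are known to fail in general in type $B$
\cite{RV}. In type $A$ we have the following.

\begin{Corollary}\label{cor:bessel}
Let $\alpha\ge A_N$ and $\beta/\alpha\in\cW_N$. For any real
$y_1\ge\dots\ge y_N\ge0$ there is a compactly supported probability
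measure $\nu_y$ on $\R^N$ such that
\[
  \mathcal B^{(\alpha)}(y,x)=\int\mathcal B^{(\beta)}(z,x)\,d\nu_y(z)
  \qquad\text{for all }x.
\]
\end{Corollary}

\begin{proof}
Put $\mu_i=\lfloor My_i\rfloor$. By Theorem~\ref{thm:main} and
evaluation at $x=0$, the polynomial $\hat P^{(\alpha)}_\mu(x/M)$ is a
convex combination of the $\hat P^{(\beta)}_\lambda(x/M)$. Regard the
weights as a probability measure on the points $\lambda/M$, which stay
in a fixed compact set. Let $\nu_y$ be a weak limit of these measures
along a sequence $M\to\infty$. Passing to the limit in each Taylor
coefficient with respect to $x$ gives the identity.
\end{proof}

We have not estimated $A_N$. The assumption that $\alpha$ is large was
used twice: for the convergence of the integrals $I_\prec$, and to
read off the sign of $\Phi_\prec$ from its leading term. A proof of
the conjecture of \cite{AH} for all $\alpha$ along these lines would
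have to overcome both points.

\end{document}
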